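\documentclass{article}
\usepackage{amsmath,amssymb}
\title{Large masses in two-dimensional stochastic aggregation.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\stat}[1]{\medskip\noindent\textbf{(#1)}\ }
\begin{document}
\maketitle

\begin{abstract}
We determine, with proof, the logarithmic asymptotics of the entire large-mass tail
of the average mass distribution of aggregating random walkers in $2$ dimensions.
Renormalised Smoluchowski theory gives the correct exponent precisely for masses up to
$t\exp(o(\sqrt{\ln t}))$. Heavier particles are described by an explicit crossover
function and by the constant of a critical branched transport problem.
\end{abstract}

Smoluchowski's kinetic theory \cite{Smol} predicts that diffusing particles which
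stick together at a mass-independent rate develop an exponential distribution of masses.
The theory neglects spatial correlations, and on a line the exact solution
\cite{Spouge} contradicts it. The borderline dimension is two \cite{KR}.

In two dimensions the exponential law survives for typical masses $q$, once these are
expressed through $Q=q\ln t/(\pi t)$. Convergence of $Q$ in distribution was proved by
Bramson and Griffeath \cite{BG}, who built on the moment computation of Sawyer
\cite{Sawyer}. Zaboronski \cite{Z} derived the mass distribution and its one-loop
correction by the renormalisation group. The correction has relative size $Q^2/\ln t$,
which confines his result to $Q\ll\sqrt{\ln t}$. Later work has dealt with small masses
\cite{KRZ}, multi-point correlations \cite{LTZ}, and rare events in aggregation without
spatial structure \cite{RSZ}.

To our knowledge, the planar mass distribution beyond $Q\sim\sqrt{\ln t}$ has not been
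found, either rigorously or by field theory.

In this letter we find the leading term of the logarithm of its tail for all large $Q$,
with no upper restriction on the mass. The one-loop term suggests that the exponent
$Q$ should fail at $q\sim t$. It remains correct much further, and it finally fails
because of the cost of collecting mass from a large region.

We first define the model and state the answer, which involves a geometric problem about
trees. After studying that problem we pass to the dual voter model and estimate the
probability that it grows, first at low density and then at finite density. These
estimates give a lower bound on the tail. We then prove the matching upper bound and
discuss the range of validity of the exponential law.

Place a particle of unit mass at every site of $\mathbb Z^2$. Each particle jumps at
rate $1$ to a uniformly chosen neighbour. Particles on the same site merge at once and
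their masses add. This is the model of \cite{Z} with infinite reaction rate, diffusion
constant $1/4$ and a deterministic initial state. Let $n(q,t)$ be the density of
particles of mass $q$, let $n(t)$ be the total density, and put
\[
F(q,t)=\frac1{n(t)}\sum_{q'\ge q}n(q',t),\quad
L=\ln t,\quad \gamma=\frac{\pi}{L},\quad \rho=\rho_t=\frac1{\gamma t},\quad Q=\rho q .
\]

By a \emph{tree} we mean a finite rooted tree drawn in the plane with straight edges,
which may cross. The root is a source. Some vertices, including all leaves, are sinks
with positive strengths. The flux $w_e$ through an edge $e$ is the total strength of the
sinks beyond it, and $|e|$ is the length of $e$. Divide the unit square into $4^k$ equal
squares, put a sink of strength $4^{-k}$ at the centre of each, and put the source at the
centre of the unit square. Define
\begin{equation}
g_k=\inf_{\rm trees}\sum_e|e|\sqrt{w_e},\qquad
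G=\lim_{k\to\infty}\frac{g_k}{k\ln2}=\inf_{k\ge1}\frac{g_k}{k\ln 2}.
\label{G}
\end{equation}
The limit exists and equals the infimum, because attaching a scaled copy of one tree to
each sink of another gives $g_{k+k'}\le g_k+g_{k'}$. Finally, let
\[
\Lambda=\max\{0,\ \ln\min(q/t,\,t)\},\qquad a=\frac{G\Lambda}{2},\qquad
\beta=a\sqrt\gamma .
\]

Our main result is the following: \emph{as $t\to\infty$ and $Q\to\infty$, with no
relation imposed between them,}
\begin{equation}
-\ln F(q,t)=(1+o(1))\,Q\,\Psi(\beta),\qquad
\Psi(\beta)=\inf_{0<\varphi\le\pi/2}\frac{(\beta+\varphi)^2}{\sin^2\varphi}.
\label{main}
\end{equation}
Equivalently, $\Psi(\beta)=1/\cos^2\varphi$, where $\varphi\in[0,\pi/2)$ solves
$\tan\varphi-\varphi=\beta$. The function $\Psi$ is continuous and strictly increasing,
with $\Psi(0)=1$ and $\Psi(\beta)\sim\beta^2$ as $\beta\to\infty$.

Formula (\ref{main}) has a heuristic reading which guides the proof. Suppose that the
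heavy particle collects a fraction $\sin^2\varphi$ of the mass in a region of area
$q/\sin^2\varphi$. Gathering this fraction locally, on the scale $\sqrt t$, in time $t-s$
costs $\varphi^2/(\gamma(t-s))$ per unit area in the exponent. Bringing the resulting
particles together along a tree in the remaining time $s$ costs $a^2/s$ per unit area.
Optimising over $s$ and $\varphi$ gives (\ref{main}).

Below, $C$ and $c$ are positive constants which may depend on parameters held fixed.
It suffices to prove (\ref{main}) along sequences for which $q/t$ and $\beta$ have limits
in $[0,\infty]$.

We begin with the geometry. The cost in (\ref{G}) is that of Gilbert's networks
\cite{Gilbert}, also studied as branched transport \cite{Xia} and as optimal channel
networks \cite{OCN}. The exponent $1/2$ is known to be critical in the plane, see also
\cite{Aldous}. We have
\begin{equation}
\frac1{\sqrt\pi}\le G\le\frac1{\sqrt2\,\ln2}.
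\label{Gb}
\end{equation}
The upper bound comes from the four-pointed star for $k=1$. For the lower bound, let
$S_i$ be the small square with centre $x_i$, and let $\Phi_i(z)=\int_{S_i}\ln|z-y|\,dy$.
By scaling, $\sum_i(\Phi_i(0)-\Phi_i(x_i))=k\ln2$. Write each difference as an integral
along the tree. An edge $e$ then contributes the integral of a directional derivative
of $\int_A\ln|z-y|\,dy$, where $A$ has area $w_e$. In polar coordinates about $z$ this
derivative is $\int_A\cos\vartheta\,dr\,d\vartheta$. It is largest when $A$ is a disc
$\{r\le r_0\cos\vartheta\}$, for which it equals $\sqrt{\pi w_e}$.
Hence $k\ln 2\le\sqrt\pi\,g_k$.

We need to know that irregularly placed sinks are no cheaper to supply.

\stat{i}\emph{Fix $\bar f\ge1$. Let a tree have $N$ sinks, lying in distinct squares of
the unit grid, with strengths $f_i\in[1,\bar f]$. If $r\le\sqrt N$ and $r\to\infty$, then,
uniformly over such trees,}
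\begin{equation}
\sum_e|e|\min(\sqrt{w_e},r)\ge(G-o(1))\ln r\sum_i\sqrt{f_i}.
\label{geo}
\end{equation}

To prove this we may assume that the left side is at most $CN\ln r$. Let $\mu$ be the
measure with mass $f_i$ at the $i$-th sink. Consider dyadic squares $S$ of side
$d_S=2^j$, with $1\le d_S\le r/\sqrt{\bar f}$, so that $\mu(S)\le r^2$. If the source is
outside the concentric square $3S$, every concentric square contour between $S$ and $3S$
is crossed by total flux at least $\mu(S)$. By subadditivity of $\min(\sqrt w,r)$, the
part of the tree in $3S$ costs at least $d_S\sqrt{\mu(S)}$. The squares $3S$ of a given
size have bounded overlap, and those containing the source contribute $O(r^2)=O(N)$ to
the next sum. Therefore
\[
\int\nu_j^{-1/2}d\mu=\sum_{d_S=2^j}d_S\sqrt{\mu(S)}\le CN\ln r ,
\]
where $\nu_j$ is the function equal to the density $\mu(S)/d_S^2$ on $S$. It follows that
$\mu\{\nu_j<(\ln r)^{-3}\}=o(N)$. By Jensen's inequality it also follows that
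$H_j=\int\ln\nu_j\,d\mu$ lies between $-CN\ln\ln r$ and $CN$.

Take $k=\lfloor(\ln r)^{1/2}\rfloor$ and $k'=\lfloor(\ln r)^{1/4}\rfloor$, and keep only
the scales $j$ which are positive multiples of $k+k'$. There are $J\sim\ln r/(k\ln2)$ of
them. Let $I_S$ be the relative entropy, with respect to the uniform distribution, of the
distribution of $\mu/\mu(S)$ among the $4^k$ subsquares of $S$. The sequence $H_j$ is
non-increasing, and $H_{j-k}-H_j=\sum_{d_S=2^j}\mu(S)I_S$. So the sum of $\mu(S)I_S$ over
all retained scales is $O(N\ln\ln r)$.

Call $S$ good if its density is at least $(\ln r)^{-3}$ and $I_S\le(\ln r)^{-1/4}$. The
other squares of the retained scales have total mass $o(JN)$. Since $S$ contains at most
$d_S^2$ sinks, the Cauchy--Schwarz inequality gives
\begin{equation}
\sum_{S\ \rm good}d_S\sqrt{\mu(S)}\ge\sum_{S\ \rm good}\ \sum_{i\in S}\sqrt{f_i}
\ge(1-o(1))J\sum_i\sqrt{f_i}.
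\label{good}
\end{equation}

For a good square put $w_S=4^{-k}\mu(S)$, and introduce the concave function
$\psi_S(w)=\min(w/\sqrt{w_S},\sqrt w,\sqrt{\mu(S)})$. We claim that
\begin{equation}
\sum_e|e\cap{\rm int}\,S|\,\psi_S(w_e)\ge(g_k-o(k))\,d_S\sqrt{\mu(S)}.
\label{local}
\end{equation}
Trace the supply of each sink in $S$ backwards until it reaches $\partial S$ or the source.
The $\psi_S$-cost of this flow is at most the left side of (\ref{local}). We modify the
flow in three steps.

First, feed it from the centre of $S$, using a segment to $\partial S$, the boundary
itself and, if needed, a segment to the source. This costs $O(d_S\sqrt{\mu(S)})$.
Second, join each sink to the centre of its subsquare. As $\psi_S(w)\le w/\sqrt{w_S}$,
this also costs $O(d_S\sqrt{\mu(S)})$. Third, equalise the amounts delivered to these
centres by a signed flow on the tree joining centres of successive dyadic squares. By
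Pinsker's inequality the total discrepancy is $o(\mu(S))$. The $i$-th level has $4^i$ edges
of length $O(2^{-i}d_S)$, so by Cauchy--Schwarz each of the $k$ levels costs
$o(d_S\sqrt{\mu(S)})$.

The cost is concave in the amount of flow sent round a cycle, as long as no flux changes
sign. We can therefore remove all cycles without raising it. What remains is a scaled
competitor in (\ref{G}), with fluxes in $[w_S,\mu(S)]$, where $\psi_S(w)=\sqrt w$.
This proves (\ref{local}).

For the good squares containing a given point, the intervals $[w_S,\mu(S)]$ lie below $r^2$
and are separated by ratios of at least $4^{k'}/(\bar f\ln^3r)\to\infty$. Outside its
interval, $\psi_S(w)/\sqrt w$ equals $\sqrt{w/w_S}$ or $\sqrt{\mu(S)/w}$. Summing two
geometric series, and noting that each $\psi_S$ is constant for $w\ge r^2$, we get
$\sum_S\psi_S(w)\le(1+o(1))\min(\sqrt w,r)$ at every point. Now sum (\ref{local}) over good
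squares and use (\ref{good}) and $g_k\ge Gk\ln2$. The result is (\ref{geo}).

\medskip
We turn to the particle system and reverse time. In the voter model
$\xi_s\subset\mathbb Z^2$, which we identify with its indicator function, each site copies
a random neighbour at rate $1$. Thus $x$ flips at a rate $c_x(\xi)$ equal to the fraction of
its neighbours that disagree with it. Ancestral lines, traced backwards, are coalescing
walks, and $x\in\xi_s$ exactly when its line ends in $\xi_0$ \cite{Liggett}. Write $\PP^A$
for the law with $\xi_0=A$, and $\PP$ when $A=\{0\}$. Then $n(q,t)=\PP(|\xi_t|=q)$.

Let $p_s$ and $\Delta$ be the transition kernel and generator of one walk, and let $\FF_s$
be the history of $\xi$ up to time $s$. Besides the local central limit theorem, we use three
known facts:

\smallskip\noindent
(a) $n(t)\sim\rho_t$, and given $\xi_t\ne\emptyset$ the variable $\rho_t|\xi_t|$ converges in
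law to a standard exponential variable \cite{BG}.

\smallskip\noindent
(b) The law of $\xi_s$ under $\PP^A$ increases with $A$, and increasing functions of $\xi_s$
are positively correlated \cite{Harris,Liggett}.

\smallskip\noindent
(c) Walks from neighbouring sites have not met by time $s$ with probability
$(1+o(1))\pi/\ln s$. Walks from sites at least $\sqrt t/L$ apart meet by time $t$ with
probability $o(1)$ \cite{LL}.

\smallskip
The first step is a bound on exponential moments.

\stat{ii}\emph{For fixed $0<\alpha<1$, uniformly over finite sets $A$,}
\begin{equation}
\ln\EE^Ae^{\alpha\rho|\xi_t|}\le\Big(\frac{\alpha}{1-\alpha}+o(1)\Big)\rho|A| .
\label{mgf}
\end{equation}

Let $\Gamma_s(z)=\EE z^{|\xi_s|}$ for $z\ge1$, and let $\xi^x_s$ be the set of descendants of
$x$. Expand $z^{|\xi^x_s|}=\sum_{S_x\subset\xi_s^x}(z-1)^{|S_x|}$. If $S_x\subset\xi^x_s$ for
all $x\in A$, the lines from different sets $S_x$ never meet. Until they meet, these groups
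of lines evolve independently. The probability of this event is thus at most the product of
the separate probabilities, an argument of the kind used in \cite{Arratia,BK}. Hence
\[
\EE^Az^{|\xi_s|}\le\Gamma_s(z)^{|A|},\qquad \Gamma_{s+s'}(z)\le\Gamma_s(\Gamma_{s'}(z)).
\]
The size $|\xi_s|$ jumps up and down at the same rate $\frac12\sum_xc_x\le|\xi_s|$. This gives
$\frac d{ds}\EE\binom{|\xi_s|}{k}\le(k-1)\EE\binom{|\xi_s|}{k-1}$, and so
$\EE\binom{|\xi_s|}k\le s^{k-1}$. For $k=2$ the derivative equals $\frac12\EE\sum_xc_x$, which
by duality is the first probability in (c). Taking $s=t/\lceil L^3\rceil$ and $0<w\le C\rho$,
we obtain
\[
\Gamma_s(1+w)-1\le w+(1+o(1))\gamma sw^2+\sum_{k\ge3}s^{k-1}w^k=w+(1+o(1))\gamma sw^2 .
\]
Each iteration of $w\mapsto\Gamma_s(1+w)-1$ lowers $1/w$ by at most $(1+o(1))\gamma s$.
Starting from $w=e^{\alpha\rho}-1$, we therefore have $1/w\ge(\alpha^{-1}-1-o(1))/\rho$
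throughout $t/s$ iterations. This proves (\ref{mgf}).

At low density the opposite inequality holds too, and it yields a lower bound on the
probability of growth. Let $B(r)$ be the disc of radius $r$ about the origin.

\stat{iii}\emph{For each $\lambda>1$ there is $K$ such that, whenever $t\ge K$,
$A\subset B(r)$ and $K/\rho\le|A|\le t/K$,}
\[
\PP^A\big(|\xi_t\cap B(r+K\sqrt t)|\ge\lambda|A|\big)\ge e^{-\lambda\rho|A|}.
\]

Suppose that there are counterexamples with $K\to\infty$. Put
$X=|\xi_t\cap B(r+K\sqrt t)|$, $t'=t/\sqrt K$ and $u_x=\PP^A(x\in\xi_{t'})$. Then
$\sum_xu_x=|A|$ and $\max_xu_x\le C|A|/t'\to0$. Write $X=\sum_{x\in\xi_{t'}}X_x$, where $X_x$
counts the descendants of $(x,t')$ in the disc at time $t$. The family $(X_x)$ is independent
of $\xi_{t'}$. Conditioning on it and using (b), and then Jensen's inequality, we find
\[
\ln\EE^Ae^{\alpha\rho X}\ge\ln\EE\prod_x\big(1+u_x(e^{\alpha\rho X_x}-1)\big)
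\ge\sum_x\EE\ln\big(1+u_x(e^{\alpha\rho X_x}-1)\big).
\]
All terms are non-negative, and the sites of $B(r+K\sqrt t/2)$ carry all but $o(|A|)$ of
$\sum u_x$. Such a site has on average $o(1)$ descendants outside $B(r+K\sqrt t)$. So (a) gives
$\PP(\rho X_x>y)=(e^{-y}+o(1))\rho$ for each $y>0$, uniformly over these sites. Truncate
$\rho X_x$ at a fixed level, linearise the logarithm, and then let the level grow.
Together with (\ref{mgf}) this shows that
\[
\frac1{\rho|A|}\ln\EE^Ae^{\alpha\rho X}\to\frac\alpha{1-\alpha},\qquad0<\alpha<1 .
\]
Under the law weighted by $e^{\alpha\rho X}$, Chernoff's bound now shows that $X/|A|$
concentrates at $(1-\alpha)^{-2}$. Choose this value just above $\lambda$ and remove the
weight, as in the G\"artner--Ellis theorem. We get
$\ln\PP^A(X\ge\lambda|A|)\ge-((\sqrt\lambda-1)^2+o(1))\rho|A|$, a contradiction.

\stat{iv}\emph{There are absolute constants $c,C$ such that, for large $t$ and
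$1/\rho\le q\le ct$,}
\[
\PP\big(|\xi_t\cap B(C\sqrt t)|\ge q\big)\ge\rho\,e^{-CQ}.
\]

Take $K$ from (iii) with $\lambda=4$, and put $c=1/K$, $t_j=2^{-j}t$ and $q_j=4^{-j}q$. Let $J$
be the largest $j\ge0$ with $2^{-j}Q\ge2K$, or $0$ if there is none. Since $Q\le L$, we have
$\rho_{t_j}q_j\sim2^{-j}Q$ for $j\le J$. In particular $\rho_{t_J}q_J$ is bounded. By (a), and
Markov's inequality for the number of distant sites, there are at least $q_J$ sites in
$B(C\sqrt{t_J})$ at time $t_J$ with probability at least a constant times $\rho$. Now apply
(iii) on $[t_j,t_{j-1}]$ for $j=J,\dots,1$, discarding surplus sites by (b). The exponents
sum to $O(Q)$ and the radii to $O(\sqrt t)$, which proves (iv).

\medskip
To reach finite densities we change the dynamics, following the method of Kipnis, Olla and
Varadhan \cite{KOV}. Let $0\le\theta(x,s)\le C\rho$ be deterministic and vanish outside a
finite set of sites. Under $\PP^\theta$, the site $x$ flips at rate
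$c_xe^{\theta(x,s)(1-2\xi(x))}$. Since $c_x(1-2\xi(x))=\Delta\xi(x)$, the drift of $\xi(x)$ is
$\Delta\xi(x)+\theta c_x+O(\rho^2)$. Put
\[
h=t\exp(-L^{2/3}),\qquad U_s=p_h*\xi_s .
\]
The next statement plays the part of the renormalisation of the reaction rate in \cite{Z}.
Estimates of this type underlie the scaling limits in \cite{CDP,CP}.

\stat{v}\emph{Uniformly in $x$, $s$ and $\xi_s$,}
\[
\EE^\theta[c_x(\xi_{s+h})\mid\FF_s]=2\gamma\big(U_s(x)(1-U_s(x))+o(1)\big).
\]

Trace back the lines of $x$ and of one neighbour. The bias can be realised by extra or
modified copying events, which occur at rate $O(\rho)$ per site. One of these falls on the
two lines with probability $O(\rho h)=o(\gamma)$, so we may take $\theta=0$. By (c), the
lines avoid each other for time $h/L^4$ with probability $(1+o(1))\gamma$, and they first meet
between times $h/L^4$ and $h$ with probability $o(\gamma)$. At time $h/L^4$ both are within
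$\sqrt h/L$ of $x$, except with probability $O(L^{-2})$. Independent walks continued from such
positions have laws at time $h$ within $o(1)$ of $p_h(x-\cdot)$ in total variation. They find
different values of $\xi_s$ with probability $2U_s(x)(1-U_s(x))+o(1)$, as required.

\stat{vi}\emph{There is an absolute constant $C_0$ with the following property. Fix
$R>C_0$ and $0<\varphi<\pi/2$, and let $D$ be a square of side $(R+o(1))\sqrt t$ centred at the
origin. For large $t$,}
\[
\PP\Big(|\xi_t\cap D|\ge\Big(1-\frac{C_0}R\Big)|D|\sin^2\varphi\Big)\ge
\rho\exp\Big\{-\Big(1+\frac{C_0}{R\cos^2\varphi}\Big)\varphi^2\rho|D|\Big\}.
\]

Choose $\eta>0$ small in terms of $R$ and $\varphi$. By (iv), with probability at least
$\rho\exp(-\varphi^2\rho|D|/R)$ there are $\eta t$ occupied sites in $B(C\sqrt t)$ at time $t/R$.
Condition on such a configuration and wait a further time $t/R$. Each $x\in D$ is then
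occupied with probability $v_x\ge u_0=\sin^2\varphi_0$, for a constant
$\varphi_0\in(0,\varphi)$. Delete the sites outside $D$, and keep each occupied $x\in D$
independently with probability $u_0/v_x$. By (b) it suffices to work with this thinned set.

Restart the clock, so that time $T=(1-2/R)t$ remains and $\EE\xi_0=u_01_D$. The covariance of
two distinct sites is at most the probability that their lines have met. By (c),
$p_{s+h}*\xi_0(x)-u_0\,p_s*1_D(x)\to0$ in mean square, uniformly in $x$ and $s\ge t/L$.

Set $\omega=(\varphi-\varphi_0)/T$ and
\[
u^*(s)=\sin^2(\varphi_0+\omega s),\qquad
\theta(x,s)=\frac{2\omega\,1_D(x)}{\gamma\sin2(\varphi_0+\omega s)} .
\]
On $D$ we have $\partial_su^*=2\gamma\theta u^*(1-u^*)$. Let $u$ solve
\[
\partial_su=\Delta u+2\gamma\theta\,u(1-u),\qquad u(\cdot,0)=u_01_D .
\]
We show that $U$ follows $u$ under $\PP^\theta$. For $t/L\le s\le T$, Duhamel's formula gives
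\[
U_s(x)=p_{s+h}*\xi_0(x)+\int_0^sp_{s+h-\tau}*\big(\theta(\cdot,\tau)c_\cdot(\xi_\tau)\big)(x)\,d\tau
+\mathcal M+o(1).
\]
Here $\mathcal M$ is the martingale term. By (v) and $\sum_yp_\tau(y)^2\le C/\tau$, its variance
is $O(\gamma\ln(t/h)+h/s)=o(1)$. Times $\tau<h$ contribute $O(\rho h)$ to the integral.
For $\tau\ge h$, replace $c_y(\xi_\tau)$ by its conditional mean given $\FF_{\tau-h}$. The errors
at times more than $h$ apart are orthogonal, so their integral has variance
$O(\rho^2th)=o(1)$.

Now use (v) again, together with $\gamma\theta\le C/t$ and
$\theta(\cdot,\tau+h)=(1+o(1))\theta(\cdot,\tau)$. The quantity
$e(s)=\sup_x\|U_s(x)-u(x,s)\|_2\le1$ satisfies $e(s)\le o(1)+(C/t)\int_0^se(\tau)\,d\tau$ for
$s\ge t/L$. By Gronwall's lemma it tends to zero uniformly on $[t/L,T]$.

Let $z(x,s)$ be the probability that a walk from $x$ stays in $D$ until time $s$. Then $u^*$ is a
supersolution and $u^*z$ is a subsolution, so $u^*z\le u\le u^*$. Also
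$\sum_{x\in D}(1-z)\le C'|D|/R$ with $C'$ absolute. Since
$\sum_{x\in D}U_T(x)=|\xi_T\cap D|+o(t)$, the event in (vi) has $\PP^\theta$-probability
$1-o(1)$ if $C_0>C'$.

Finally, $u(1-u)\le u^*(1-u^*)+(u^*)^2(1-z)$. By (v), the relative entropy of the biased
dynamics with respect to the unbiased one is
\[
H=\int_0^T\!\sum_x\gamma\theta^2u(1-u)\,ds+o(L)
\le\frac{|D|T\omega^2}\gamma\Big(1+\frac{C'\tan^2\varphi}R\Big)+o(L).
\]
An event of biased probability $1-o(1)$ has unbiased probability at least
$\exp(-(1+o(1))(H+\ln2))$. As $T\omega^2/\gamma\le\varphi^2\rho/(1-2/R)$, this proves (vi).

\medskip
We can now prove the lower bound on $F$ in (\ref{main}).

If $q/t\to0$, statement (iv) provides $\lceil\eps^2q\rceil$ sites at time $\eps t$ with
probability at least $\rho e^{-C\eps Q}$. Applying (iii) with $\lambda=\eps^{-2}$ on the remaining
time interval gives $-\ln F\le(1+O(\eps))Q$.

If $q/t\to x\in(0,\infty)$, apply (vi) with $R$ large and
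$(1-C_0/R)R^2\sin^2\varphi=(1+1/R)x$. This gives $-\ln F\le(1+O(1/R))Q$. In both cases
$\beta\to0$, so these are the required bounds.

If $q/t\to\infty$, then $\ln n(t)=o(Q)$, and we use a tree to seed many squares. Consider any
tree whose vertices are lattice points carrying times that increase away from the root
$(0,0)$. Let $\tau_e$ and $x_e$ be the duration and displacement of an edge. Attach to each
leaf $i$ an increasing event $E_i$ for $\xi_t$. Let $\pi_i$ be its probability when the process
starts from the single space-time point $i$. Then
\begin{equation}
\PP\Big(\bigcap_iE_i\Big)\ge\prod_ep_{\tau_e}(x_e)\prod_i\pi_i .
\label{prod}
\end{equation}
This follows by induction from the leaves. At a vertex, positive correlation separates the
subtrees. The far end of an edge is occupied with probability $p_{\tau_e}(x_e)$, and by
monotonicity we may restart from that site alone. We shall also use
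\begin{equation}
-\ln p_\tau(x)\le\frac{|x|^2}\tau+C\ln(2+\tau+|x|),\qquad
-\ln p_\tau(x)\le\tau+|x|_1\ln\frac{4|x|_1}\tau .
\label{heat}
\end{equation}
For the first bound, each coordinate is a difference of Poisson variables with cumulant
generating function $\frac\tau2(\cosh\lambda-1)\ge\tau\lambda^2/4$. Tilt it to have the required
mean and put both Poisson variables at their modes. The second bound comes from a single
shortest path.

Fix $\varphi\in(0,\pi/2)$, $\sigma\in(0,1)$ and a small $\eps$. Choose $k$ and a tree in
(\ref{G}), with edges of positive length and cost $g\le(G+\eps)k\ln2$. Then choose $R$ large, and
an even integer $b\sim R\sqrt t$. Let $J$ be the largest integer with
$d:=2^{kJ}b\le\min(\eps\sqrt q,t)$. Thus $J\to\infty$ and $Jk\ln2\le\Lambda/2$.

Iterating the chosen tree $J$ times joins the centre of a block of side $d$ to the centres of
all its squares of side $b$. Round the vertices to lattice points. To every copy, at every
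level, of the edge $e$ of the unit tree assign the duration
\[
\tau_e=\frac{(1-\eps)\sigma t}{Jg}\,\frac{|e|}{\sqrt{w_e}} .
\]
The travel time to a uniformly chosen leaf is a sum of $J$ independent identically distributed
terms of size $O(t/J)$, and its mean is $(1-\eps)\sigma t$. Discard the fraction $o(1)$ of leaves
whose travel time exceeds $(1-\eps/2)\sigma t$. Summing over one block gives
\[
\sum_e\frac{|x_e|^2}{\tau_e}\le(1+o(1))\,\frac{d^2(Jg)^2}{(1-\eps)\sigma t}.
\]

Take $M=\lceil(1+\eps)q/(d^2\sin^2\varphi)\rceil$ blocks. Arrange them so that, for each
$i\le\lceil\log_4M\rceil$, they lie in $\lceil M/4^i\rceil$ dyadic squares of side $2^id$, the
largest being centred at the origin. Join the centre of each smaller square to that of its
parent by an edge of duration $2^{-i-2}\eps\sigma t$.

If $q\le t^2$, then $M$ is bounded, and these edges cost $O(q/t+L)$ in the exponent of
(\ref{prod}), by the first bound in (\ref{heat}). If $q>t^2$, then $ct\le d\le t$. By the second
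bound an edge of level $i$ costs $O((i+1)2^it)$, and the total is $O(Mt)=O(q/t)$. In either
case the cost is $o(Q)$.

All retained leaves are reached by time $\sigma t$. Prolong them to that time by edges of zero
displacement. Let $E_i$ be the event of (vi) for the square of side $b$ around leaf $i$ and the
remaining time $(1-\sigma)t$. For large $R$ these events together imply $|\xi_t|\ge q$. The
logarithms in (\ref{heat}) and the prefactor in (vi) cost $CL$ per square, with $C$ independent
of $R$. For large $R$ this is a small fraction of $\varphi^2\rho b^2\sim\varphi^2R^2L/\pi$. Since
$a^2/t=\beta^2\rho$, inequality (\ref{prod}) gives
\[
-\ln F\le(1+O(\eps))\,\frac Q{\sin^2\varphi}\Big(\frac{\beta^2}\sigma+\frac{\varphi^2}{1-\sigma}\Big).
\]
If $\beta$ has a finite limit, optimise over $\sigma$ and $\varphi$; the infimum of the bracket
over $\sigma$ is $(\beta+\varphi)^2$. If $\beta\to\infty$, take $\sigma$ near $1$ and $\varphi$ near
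$\pi/2$. In all cases $-\ln F\le(1+o(1))Q\Psi(\beta)$.

\medskip
We turn to the upper bound on $F$. Markov's inequality for $e^{\alpha\rho|\xi_t|}-1$, with
(\ref{mgf}) and (a), gives $F\le C/(e^{\alpha Q}-1)$ for every fixed $\alpha\in(0,1)$. This settles
the case $\beta\to0$.

From now on $\Lambda\ge c\sqrt L$, so again $\ln n(t)=o(Q)$. Partition the lattice into
\emph{cells} of side $\ell=\lceil L\sqrt t\rceil$, and fix $\delta>0$ with $1/\delta$ an integer.

\stat{vii}\emph{Let $N\ge q/\ell^2$ and $s_1,\dots,s_N\in\{\delta t,2\delta t,\dots,t\}$. Under
$\PP^\theta$, started from the origin, the probability that there are distinct cells
$S_1,\dots,S_N$ with $\xi_{s_i}\cap S_i\ne\emptyset$ for all $i$ is at most}
\[
\exp\Big\{-(1-o(1))\sum_i\frac{a^2\ell^2}{s_i}\Big\},
\]
\emph{uniformly in $N$, in the times and in $0\le\theta\le C\rho$.}

\medskip
Put $\bar\theta=\sup\theta$. The drift of $\xi(x)$ is at most
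$e^{\bar\theta}\Delta\xi(x)+3\bar\theta\xi(x)$. Sites flip one at a time and $\xi(x)^2=\xi(x)$.
Hence the moments of $\xi$ are subsolutions of the equations for coalescing walks of rate
$e^{\bar\theta}$, with an extra growth rate $3\bar\theta$ per walk. By the Markov property, the
probability that $N$ given space-time points are occupied is at most
$e^{3\bar\theta tN}=t^{O(N)}$ times the probability that such walks, run backwards from these
points, all end at $(0,0)$.

Sum this bound over unordered sets of points and over the genealogies of the walks. A genealogy
is a rooted plane tree with the $N$ points as marked vertices and fewer than $N$ further
vertices at mergers. A mark may lie on the line of another mark. There are at most $C^N$
shapes, including the choice of marks and of their times, and integration over the merger
times gives at most $(Ct)^N$.

Drop the condition that walks avoid each other between mergers. For a fixed shape and fixed
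times, the displacements $x_e$ then become independent increments of the walk over the
durations $\tau_e$, each with at most one extra step for the jump that causes a merger. So our
probability is at most $t^{O(N)}$ times the supremum, over shapes and times, of the probability
that these increments put the marks in distinct cells.

Make the $i$-th mark a sink of strength $\ell^2(t/s_i)^2$, and put $V=\ell^2\sum_it/s_i$. The
fluxes do not depend on the displacements, and
$\sum_ew_e\tau_e=\sum_i\ell^2(t/s_i)^2s_i=tV$. Let $r=\min(\sqrt q,t/L^2)/\ell$. Then
$r\le\sqrt N$ and $G\ln r\sim a$. If the marks lie in distinct cells, (i) gives after rescaling
\[
\sum_e\lambda_e|x_e|\ge(2-o(1))\frac{a^2V}t,\qquad
\lambda_e=\frac{2a}t\min(\sqrt{w_e},r\ell)=O(1/L).
\]
Approximating the Euclidean norm by a maximum of finitely many linear forms, we have
$\EE e^{\lambda_e|x_e|}\le C_\eps\exp((1+\eps)\lambda_e^2\tau_e/4)$ for every $\eps>0$ and large
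$t$. Moreover $\sum_e\lambda_e^2\tau_e/4\le a^2V/t$. Chernoff's inequality therefore bounds our
probability by $t^{O(N)}\exp(-(1-\eps-o(1))a^2V/t)$. The prefactor is negligible because
$a^2V/t\ge a^2L^2N$. This proves (vii).

If $|\xi_t|\ge q$, then $\xi_t$ meets at least $q/\ell^2$ cells. Taking $\theta=0$ and all $s_i=t$
in (vii), we get $-\ln F\ge(1-o(1))\beta^2Q$. This settles the case $\beta\to\infty$.

It remains to treat a finite positive limit of $\beta$, where the two costs have to be added.
Here $Q=e^{O(\sqrt L)}$. By (vii) we may neglect the event that $\xi_t$ meets more than
$C_1q/\ell^2$ cells, for a large constant $C_1$. We may also neglect the event that $\xi_t$ is not
contained in $B(t^2)$, whose probability is at most $\sum_{|x|>t^2}p_t(x)\le e^{-t^2}$.

Define the \emph{record} of a trajectory to be the list of cells $S$ met by $\xi_t$, together with
the first times $s_S\in\{\delta t,\dots,t\}$ at which they are met. There are
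$\exp(O(Lq/\ell^2))=e^{o(Q)}$ records left to consider, so it suffices to bound the probability of
one of them jointly with $|\xi_t|\ge q$.

We choose a bias adapted to the record. Let $\theta_*=\rho\Psi(\beta)/(1+2\delta)$. For a listed
cell put $T=t-s_S+2\delta t$ and $\tau=s-s_S+2\delta t$. If $\gamma T\theta_*>1$, define
$\varphi\in(0,\pi/2)$ by $2\varphi/\sin2\varphi=\gamma T\theta_*$. Otherwise let $\varphi=0$. With
$\omega=\varphi/T$, set
\[
\theta_S(s)=\frac{2\omega}{\gamma\sin2\omega\tau}\qquad(s_S-\delta t\le s\le t),
\]
read as $1/(\gamma\tau)$ if $\omega=0$, and set $\theta_S=0$ at earlier times. Since
$\tau\ge\delta t$ and $\varphi$ stays away from $\pi/2$, we have $\theta_S\le C_\delta\rho$. Also
$\theta_S(t)\ge\theta_*$ and $\theta_S'=-\gamma\theta_S^2\cos2\omega\tau$. Completing the square,
we get for every real $u$
\begin{equation}
\theta_S'u+\gamma\theta_S^2u(1-u)=\gamma\theta_S^2\,(2u\sin^2\omega\tau-u^2)
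\le\frac{\omega^2}\gamma\tan^2\omega\tau .
\label{square}
\end{equation}
The time integral of the right side is at most
\begin{equation}
\frac{\varphi(\tan\varphi-\varphi)}{\gamma T}
=\theta_*\sin^2\varphi-\frac{\varphi^2}{\gamma T}\le\frac{a^2}{s_S}.
\label{gain}
\end{equation}
The last step uses the definition of $\Psi$ and the identity $s_S+T=(1+2\delta)t$, which give
\[
\theta_*\sin^2\varphi\le\frac{(a+\varphi/\sqrt\gamma)^2}{s_S+T}
\le\frac{a^2}{s_S}+\frac{\varphi^2}{\gamma T}.
\]

Fix $\eta>0$. Take cutoffs $0\le\chi_S\le1$, supported in $S$, equal to $1$ on all but a
fraction $\eta$ of $S$, and with $|\Delta\chi_S|\le C_\eta/\ell^2$. Put
$\theta(x,s)=\sum_S\theta_S(s)\chi_S(x)$. On trajectories with the given record each cell is empty
when its bias is switched on, apart from the initial site at time $0$. Girsanov's formula and
integration by parts in time give, on these trajectories,
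\begin{gather*}
\ln\frac{d\PP^\theta}{d\PP}=\sum_x\theta(x,t)\xi_t(x)-\int_0^tW_s\,ds+O(\rho),\\
W_s=\sum_x\Big[(\partial_s\theta+\Delta\theta)\,\xi_s(x)
+\big(\tfrac12+O(\rho)\big)\theta^2c_x(\xi_s)\Big].
\end{gather*}
If $|\xi_t|\ge q$, the first sum is at least $(1-C_1\eta)\theta_*q$.

The expression defining $W_s$ satisfies $|W_s|\le C\rho Q$ on every trajectory, so times $s<h$
contribute $o(Q)$. Cut the integral of $W_s-\EE[W_s\mid\FF_{s-h}]$ over $[h,t]$ into pieces of
duration $h$. The even pieces and the odd pieces each form a martingale difference sequence
under $\PP$, with terms bounded by $C\rho Qh$. By Azuma's inequality the integral exceeds
$\eta Q$ with probability at most $2\exp(-ct/(hL^2))$. This is negligible, since
$t/(hL^2)\gg Q$.

Now evaluate the conditional mean, using $\EE[\xi_s\mid\FF_{s-h}]=U_{s-h}$ and (v). The term
with $\Delta\theta$ and the error in (v) contribute $o(Q)$ to the time integral. The sites with
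$\chi_S<1$ contribute at most $C_\delta\eta Q$. At all other sites we apply (\ref{square}) with
$u=U_{s-h}(x)$, and then (\ref{gain}). Outside the negligible event, a trajectory with the given
record and $|\xi_t|\ge q$ thus satisfies
\[
\frac{d\PP}{d\PP^\theta}\le\exp\Big\{-\theta_*q+\sum_S\frac{a^2\ell^2}{s_S}+(C_\delta\eta+o(1))Q\Big\}.
\]
The sum over $S$ is $O(Q)$. By (vii), the $\PP^\theta$-probability of the record cancels it up to
$o(Q)$. Summing over records, we obtain
\[
-\ln F\ge\Big(\frac{\Psi(\beta)}{1+2\delta}-C_\delta\eta-o(1)\Big)Q .
\]
Letting first $\eta$ and then $\delta$ tend to zero completes the proof of (\ref{main}).

\medskip
We can now say how far the exponential law extends. As $t,Q\to\infty$,
\begin{equation}
-\ln F(q,t)\sim\frac{q\ln t}{\pi t}\qquad\text{if and only if}\qquad
q\le t\exp\big(o(\sqrt{\ln t})\big).
\label{range}
\end{equation}
The perturbative range of \cite{Z}, where the prefactor is obtained as well, ends at
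$q\sim t/\sqrt{\ln t}$. At $q=t\exp(y\sqrt{\ln t})$ with $y>0$, the exponent in (\ref{range}) is
multiplied by $\Psi(\sqrt\pi Gy/2)$. The onset is singular, since
$\Psi(\beta)-1\sim(3\beta)^{2/3}$ as $\beta\to0$. For $q=t^{1+\kappa}$ with $\kappa>0$,
\begin{equation}
-\ln F(q,t)\sim\frac{G^2}4\,\min(\kappa,1)^2\,\frac{q\ln^2t}t ,
\label{far}
\end{equation}
so that mean field theory misses a whole factor of $\ln t$ in the exponent. The expression
$G^2q\ln^2t/(4t)$ is valid uniformly for all $q\ge t^2$.

The same asymptotics hold for the fraction of particles with mass in $[q,(1+\eps)q]$, for any
fixed $\eps>0$. Indeed $Q\Psi(\beta)$ grows by a factor of at least $1+\eps$ across this interval,
so $F((1+\eps)q,t)=o(F(q,t))$.

The construction behind the lower bound explains why (\ref{range}) reaches so far. A heavy
particle can avoid exhausting its neighbourhood by drawing a small fraction of the mass from a
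region much wider than $\sqrt t$. In the plane every length scale contributes equally to the
cost of the collecting tree, and the available time must be shared among the scales. This gives
the factor $\Lambda^2$, which competes with $\ln t$ only when $\Lambda$ is of order $\sqrt{\ln t}$.
Lengths above $t$ require ballistic motion and contribute little, which is why $\Lambda$
saturates at $q=t^2$. The efficiency of hierarchical planar trees in a growth problem was
observed earlier, in a different setting, by Bouch \cite{Bouch}.

Several questions remain open. We have only bracketed $G$, by (\ref{Gb}), between $0.56$ and
$1.03$. Formula (\ref{main}) does not give the prefactor of the tail, and we have not shown that
the conditioned process must follow the strategy used for the lower bound. We expect
(\ref{main}) to hold also for finite reaction rates, but our proof uses the duality of the
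instantly reacting model.

\end{document}
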